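# A Short Proof of the Capacity Theorem for Diamond Networks with a Binary Adder Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diamond network is considered in which two bit-pipes feed two relays that share a binary adder multiple access channel (MAC). Saeedi Bidokhti and Kramer determined its capacity for all bit-pipe capacities. An elementary, self-contained proof of their theorem is given. The converse uses no auxiliary random variables and no form of Mrs. Gerber's Lemma. It follows from one convolution inequality, which is proved by induction on the block length. Achievability follows by computing the expected size of a random sumset.

## I. Introduction

In a diamond network [1], a source reaches a sink only through two relays. We consider the case where each relay is fed by its own bit-pipe and the sink observes the integer sum of the relays' binary inputs. Independent inputs carry at most $3/2$ bits per channel use. Dependent inputs can carry up to $\log_2 3$ bits, but creating the dependence uses up bit-pipe capacity.

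Traskov and Kramer [2] gave achievable rates for diamond networks with bit-pipes. Kang and Liu [3] improved the cut-set bound for Gaussian MACs by adapting a method of Ozarow [4]. Saeedi Bidokhti and Kramer [5] extended this method to discrete MACs and obtained the capacity for the binary adder MAC [5, Theorem 8]. This theorem, the complete capacity result of [5], is our subject. We do not revisit their results for other MACs.

The converse in [5] is the only one known to us, and it has three stages. The first is a max-min-max bound with two auxiliary random variables. The second is a two-variable extension of Mrs. Gerber's Lemma [6]; its proof estimates a Hessian determinant and, in the arXiv version, checks the last inequality with a plot. The third is a piecewise monotonicity analysis of the resulting implicit bound.

We replace all three stages by an inequality for convolutions on $\{0,1\}^n$ (Lemma 1). In the language of Rényi entropy, this inequality was conjectured by Ajjanagadde and Polyanskiy [7] in their work on the adder MAC at finite block length. We have not found an earlier proof of it, or an earlier application to diamond networks. Our proof slices the cube along one coordinate, as is standard for convolution inequalities on the cube [8], [9]. Remark 4 identifies the additional step that is needed here.

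Section II fixes the notation and the model. Sections III and IV give a lower and an upper bound, and Section V shows that they coincide. Lemma 1 is proved in Appendix A, which completes the proof of the capacity formula. The statement of [5, Theorem 8] also says that two particular single-letter bounds are tight. Appendix B proves this separately.

## II. Preliminaries

### A. Notation

Logarithms have base 2, and $h_2$ is the binary entropy function. Words are added coordinatewise over the integers, and $\mathcal A+\mathcal B=\{a+b: a\in\mathcal A,\ b\in\mathcal B\}$. For non-negative, finitely supported functions and $0<\gamma\le1$, we write
$$(f*g)(y)=\sum_{x_1+x_2=y}f(x_1)g(x_2),\qquad \|f\|_\gamma=\Big(\sum_x f(x)^\gamma\Big)^{1/\gamma}.$$

We use Bernoulli's inequality and the reverse Minkowski inequality [10, Ch. II]: for $0<\gamma\le 1$,
$$x^\gamma\le 1+\gamma(x-1)\qquad (x\ge0), \tag{1}$$
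$$\|f\|_\gamma+\|g\|_\gamma\le\|f+g\|_\gamma\qquad (f,g\ge 0). \tag{2}$$
We also use Fano's inequality and Gibbs' inequality [11, Ch. 2]. The latter states that
$$H(Z)\le \mathbb E[-\log r(Z)]\qquad\text{if } r\ge0 \text{ and } \textstyle\sum_z r(z)\le1. \tag{3}$$

### B. Model

A message $W$ is uniform on a set of size $\lceil 2^{nR}\rceil$. It is encoded into descriptions $V_1^n,V_2^n$ with $H(V_j^n)\le nC_j$. Relay $j$ transmits a word $X_j^n\in\{0,1\}^n$ that is a function of $V_j^n$. The sink forms an estimate $\hat W$ from $Y^n=X_1^n+X_2^n$. The capacity $C^\diamond$ is the supremum of the rates $R$ for which $\Pr(\hat W\ne W)$ can be made to vanish as $n\to\infty$.

We label the relays so that $0\le C_1\le C_2$. Put $c_j=\min(C_j,1)$ and
$$d=2-c_1-c_2=\max\{2-C_1-C_2,\ 1-C_1,\ 0\}. \tag{4}$$
Thus $d$ is the total amount by which the bit-pipes fall short of one bit each. For $0\le p\le1$, define $F(p)=1+h_2(p)-\max(p,d)$. By (4),
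$$F(p)=\min\{C_1+C_2-1+h_2(p),\ \ C_1+h_2(p),\ \ h_2(p)+1-p\}. \tag{5}$$

## III. Lower Bound

The channel is noiseless, so it suffices to find two small codebooks with many distinct sums.

**Theorem 1.** *For every $0\le p\le1$, we have $C^\diamond\ge F(p)$.*

*Remark 1.* These rates are due to [2]. The argument below is a form of Marton's covering [12]. For the adder channel the covering events are independent, so neither a second moment nor an error analysis is needed.

*Proof of Theorem 1.* Let $M_j=\lfloor 2^{nc_j}\rfloor$. Let $N$ be the largest size of $\mathcal A_1+\mathcal A_2$ over sets $\mathcal A_j\subseteq\{0,1\}^n$ with $|\mathcal A_j|\le M_j$. Then $N$ messages can be sent without error: the source identifies each message with an element of the sumset and tells each relay the index of its summand.

To bound $N$, form independent random sets $\mathcal B_1,\mathcal B_2$ by putting each binary word into $\mathcal B_j$ independently with probability $M_j2^{-n}$. The set $\mathcal B_j$ splits into at most $1+|\mathcal B_j|/M_j$ parts of size at most $M_j$. Since $\mathbb E|\mathcal B_j|=M_j$, we have
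$$\mathbb E|\mathcal B_1+\mathcal B_2|\le N\prod_{j=1}^2\mathbb E\big[1+|\mathcal B_j|/M_j\big]=4N. \tag{6}$$

There are $\binom nk2^{n-k}$ words $y\in\{0,1,2\}^n$ with exactly $k$ ones. Each has $2^k$ representations $y=x_1+x_2$, and no two of these share their $x_1$ or their $x_2$. The representations therefore lie in $\mathcal B_1\times\mathcal B_2$ independently, each with probability $\pi=M_1M_24^{-n}\ge2^{-nd-2}$. Hence
$$\Pr(y\in\mathcal B_1+\mathcal B_2)=1-(1-\pi)^{2^k}\ge 1-e^{-2^k\pi}\ge\tfrac12\min(1,2^k\pi). \tag{7}$$
Summing (7) over these words and using (6) gives
$$N\ge\frac1{32}\binom nk2^{\,n-\max(k,nd)}.$$
With $k=\lfloor np\rfloor$, we obtain $\liminf_n\frac1n\log N\ge F(p)$. ∎

## IV. An Upper Bound

The output alphabet limits the rate to $\log3$, and the relay inputs limit it to $c_1+c_2=2-d$. These are the cases $\gamma=0$ and $\gamma=1$ of the following family of bounds.

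**Theorem 2.** *For every $0\le\gamma\le1$, we have*
$$C^\diamond\le G(\gamma):=\log(2+2^\gamma)-\gamma d. \tag{8}$$

The theorem rests on the next lemma, whose proof is in Appendix A.

**Lemma 1.** *Let $0<\gamma\le1$ and $K=\frac14(2+2^\gamma)^{1/\gamma}$. All functions $f,g:\{0,1\}^n\to[0,\infty)$ satisfy*
$$\|f*g\|_\gamma\le K^n\,\|f\|_1\|g\|_1. \tag{9}$$

*Remark 2.* Constant functions give equality in (9). So for $\gamma<1$, the lemma says that uniform inputs maximize the Rényi entropy of order $\gamma$ of a sum of two independent binary words. This is the conjecture of [7].

*Proof of Theorem 2.* By continuity, we may assume $\gamma>0$. Fix a code, and let $f$ and $g$ be the marginal distributions of $X_1^n$ and $X_2^n$. However the two inputs depend on each other, we have
$$(f*g)(Y^n)\ge f(X_1^n)\,g(X_2^n), \tag{10}$$
because the right side is one term of the sum on the left. By Lemma 1, the function $r=(K^{-n}\,f*g)^\gamma$ sums to at most one. Therefore
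$$
\begin{aligned}
H(Y^n)&\overset{(a)}{\le} n\gamma\log K-\gamma\,\mathbb E\log (f*g)(Y^n)\\
&\overset{(b)}{\le} n\gamma\log K+\gamma H(X_1^n)+\gamma H(X_2^n)\\
&\overset{(c)}{\le} n\gamma(\log K+2-d)=nG(\gamma).
\end{aligned}
$$
Here $(a)$ is (3), $(b)$ is (10), and $(c)$ holds because $H(X_j^n)\le\min\{H(V_j^n),n\}\le nc_j$. Fano's inequality gives $nR\Pr(\hat W=W)\le H(Y^n)+1$, and (8) follows as $n\to\infty$. ∎

## V. Capacity with the Binary Adder Channel

**Theorem 3** ([5, Theorem 8]). *For all $0\le C_1\le C_2$,*
$$C^\diamond=\max_{0\le p\le\frac12}\ \min\left\{\begin{array}{l}C_1+C_2-1+h_2(p),\\ C_1+h_2(p),\\ h_2(p)+1-p\end{array}\right\}. \tag{11}$$

*Proof.* By (5) and Theorems 1 and 2, it suffices to find $p\in[0,\frac12]$ and $\gamma\in[0,1]$ with $G(\gamma)=F(p)$. Let $p$ be the point of $[\frac13,\frac12]$ nearest to $d$, and let
$$\gamma=\log\frac{2p}{1-p}\in[0,1]. \tag{12}$$
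Then $\log(2+2^\gamma)=1-\log(1-p)=1+h_2(p)-(1-\gamma)p$, so that
$$G(\gamma)=1+h_2(p)-\big[(1-\gamma)p+\gamma d\big].$$
If $d<p$, then $p=\frac13$ and $\gamma=0$. If $d>p$, then $p=\frac12$ and $\gamma=1$. In both cases, and also when $d=p$, the bracket equals $\max(p,d)$. ∎

*Remark 3.* Suppose that $V_j^n$ takes at most $2^{nC_j}$ values, as in Section III. Apply Lemma 1 to the indicator functions of the two relay codebooks. Their convolution is at least one on the sumset, so at most $\min_\gamma 2^{nG(\gamma)}=2^{nC^\diamond}$ outputs can occur. This gives the strong converse $\Pr(\hat W=W)\le2^{-n(R-C^\diamond)}$ for every $n$.

## VI. Conclusion

We derived the capacity of the binary adder diamond network from a count of distinct sums and one convolution inequality. The converse compares the output of a code with the output that independent inputs with the same marginals would produce. It yields bounds that are linear in $d$, so matching them to the achievable rates takes a single substitution.

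## Appendix A: Proof of Lemma 1

We use induction on $n$. For $n=0$, both sides of (9) are the product of the same two numbers. Let $n\ge1$. The claim is trivial if $f$ or $g$ is zero, so we may scale to $\|f\|_1=\|g\|_1=2$.

For $i=0,1$, define $f_i(x)=f(x,i)$ and $g_i(x)=g(x,i)$ on $\{0,1\}^{n-1}$. The slices of $f*g$ with last coordinate $0$, $1$, $2$ are
$$f_0*g_0,\qquad f_0*g_1+f_1*g_0,\qquad f_1*g_1.$$
Denote the values of $\|\cdot\|_\gamma$ on these slices by $K^{n-1}a_0$, $K^{n-1}a_1$, $K^{n-1}a_2$. Since $(4K)^\gamma=2+2^\gamma$, inequality (9) reads
$$a_0^\gamma+a_1^\gamma+a_2^\gamma\le2+2^\gamma. \tag{13}$$

The two outer slices are convolutions. The induction hypothesis and the arithmetic-geometric mean inequality give
$$\sqrt{a_0}+\sqrt{a_2}\le\sqrt{\|f_0\|_1\|g_0\|_1}+\sqrt{\|f_1\|_1\|g_1\|_1}\le2. \tag{14}$$
The sum of all three slices is also a convolution. So (2) and the induction hypothesis give
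$$a_0+a_1+a_2\le K^{1-n}\,\|(f_0+f_1)*(g_0+g_1)\|_\gamma\le4. \tag{15}$$

Write $\sqrt{a_0}=1+s$ and $\sqrt{a_2}=1+t$. Then (14) and (15) become
$$s+t\le0,\qquad \frac{a_1}2-1\le-(s+t)-\frac{s^2+t^2}2.$$
Applying (1) to $\sqrt{a_0}$, $\sqrt{a_2}$ and $a_1/2$, we obtain
$$
\begin{aligned}
a_0^\gamma+a_2^\gamma+a_1^\gamma&\le(1+\gamma s)^2+(1+\gamma t)^2+2^\gamma\Big(1-\gamma(s+t)-\frac\gamma2(s^2+t^2)\Big)\\
&=2+2^\gamma+\gamma(2-2^\gamma)(s+t)+\gamma(\gamma-2^{\gamma-1})(s^2+t^2).
\end{aligned}
$$
The last two terms are non-positive, because $s+t\le0$ and
$$\gamma\le e^{\gamma-1}\le2^{\gamma-1}\le1. \tag{16}$$
This proves (13). ∎

*Remark 4.* Beltran, Ivanisvili, Madrid and Patil [9] use the same slicing to prove a sharp *lower* bound on $\|f*g\|_\gamma$. They apply (2) to split the middle slice into its two terms, which goes in the wrong direction for an upper bound. Step (15) instead adds the outer slices to the middle one to obtain a single convolution.

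## Appendix B: Tightness of the Single-Letter Bounds

We show that neither of the general bounds of [5] is loose for the adder channel. Theorem 3 does not depend on this appendix.

With a constant auxiliary variable, the lower bound of [5, Theorem 1] is
$$\min\{C_1+C_2-I(X_1;X_2),\ C_1+I(X_2;Y|X_1),\ C_2+I(X_1;Y|X_2),\ I(X_1X_2;Y)\}.$$
For uniform bits that differ with probability $p$, this equals $F(p)$. So the lower bound reaches $C^\diamond$.

The upper bound of [5, Theorem 3] is
$$\overline C=\max_{p(x_1,x_2)}\ \min_{p(u|y)}\ \max_{p(q|x_1,x_2)}\ \min\left\{\begin{array}{l}C_1+C_2,\\ C_1+I(X_2;Y|X_1Q),\\ C_2+I(X_1;Y|X_2Q),\\ I(X_1X_2;Y|Q),\\ C_1+C_2+\Delta\end{array}\right\}, \tag{17}$$
where $Q-X_1X_2-Y-U$ is a Markov chain and
$$\Delta=H(U|X_1Q)+H(U|X_2Q)-H(U|Q)-H(U|X_1X_2Q).$$

**Proposition 1.** *For the binary adder MAC, $\overline C\le C^\diamond$.*

*Proof.* Let $\delta=\Pr(Y=1)$. The second and fourth terms of (17) are at most $C_1+h_2(\delta)$ and $h_2(\delta)+1-\delta$. If $C_2\ge1$, the smaller of these is $F(\delta)\le C^\diamond$.

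Now let $C_2<1$, so that $C_1+C_2=2-d$. If $d\ge\frac12$, the first term equals $F(\frac12)\le C^\diamond$. If $d\le\frac13$, the fourth is at most $\log3=F(\frac13)\le C^\diamond$.

In the remaining case, take $p=d\in(\frac13,\frac12)$ and $\gamma$ as in (12). Let $U=Y$ with probability $\theta$ and $U=1$ otherwise, where
$$\theta=\frac{1-2p}{1-p}=1-2^{\gamma-1}.$$
This choice differs from the one in [5]. It comes from the familiar description of two correlated uniform bits as a mixture of an equal pair and an independent pair.

Condition on a value $Q=q$, which we suppress in entropies and probabilities, and let $\Delta_q$ be the corresponding value of $\Delta$. Put $a=\Pr(Y\ne1)$. Let $\beta\le1$ be the entropy of $Y$ given the event $Y\neq1$, with $\beta=1$ if $a=0$. Then
$$H(Y)=h_2(a)+a\beta,\qquad H(U)=h_2(\theta a)+\theta a\beta,\qquad H(U|X_1X_2)=a\,h_2(\theta).$$
Moreover, $H(U|X_j)\le h_2(\theta a)$ because $U\in\{1,2X_j\}$. Thus $\Delta_q\le h_2(\theta a)-a\,h_2(\theta)-\theta a\beta$.

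Applying (3) with the distributions $(1-p,p)$ and $(1-2p,2p)$ gives
$$h_2(a)\le-\log p-(1-\gamma)a,\qquad h_2(\theta a)\le-\log(2p)+\theta a\log\frac{2(1-\theta)}\theta.$$
Since $\theta\log\frac{1-\theta}\theta-h_2(\theta)=\log(1-\theta)=\gamma-1$, it follows that
$$
\begin{aligned}
H(Y)&\le-\log p+\gamma a-a(1-\beta),\\
\Delta_q&\le-\log(2p)-(1-\gamma)a+\theta a(1-\beta).
\end{aligned}
$$
By (16), we have $\gamma\theta\le\theta\le1-\gamma$. Adding the two bounds with weights $1-\gamma$ and $\gamma$ therefore gives
$$(1-\gamma)H(Y)+\gamma\Delta_q\le-\log p-\gamma.$$
Now average over $q$. The smaller of the last two terms of (17) is at most their weighted mean, and hence at most
$$\gamma(2-d)-\log p-\gamma=\log\frac{2^\gamma}{p}-\gamma d=G(\gamma)=C^\diamond. \qquad ∎$$

## References

[1] B. Schein, "Distributed coordination in network information theory," Ph.D. dissertation, MIT, 2001.

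[2] D. Traskov and G. Kramer, "Reliable communication in networks with multi-access interference," in *Proc. IEEE Inf. Theory Workshop*, 2007.

[3] W. Kang and N. Liu, "The Gaussian multiple access diamond channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2011. Extended version with W. Chong: arXiv:1104.3300.

[4] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

[5] S. Saeedi Bidokhti and G. Kramer, "Capacity bounds for diamond networks with an orthogonal broadcast channel," arXiv:1510.00994, 2015.

[6] A. D. Wyner and J. Ziv, "A theorem on the entropy of certain binary sequences and applications: Part I," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[7] G. Ajjanagadde and Y. Polyanskiy, "Adder MAC and estimates for Rényi entropy," in *Proc. 53rd Allerton Conf. Commun., Control, Comput.*, 2015.

[8] D. Kane and T. Tao, "A bound on partitioning clusters," *Electron. J. Combin.*, vol. 24, 2017.

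[9] D. Beltran, P. Ivanisvili, J. Madrid, and L. Patil, "Optimal Young's convolution inequality and its reverse form on the hypercube," arXiv:2507.06115, 2025.

[10] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. Cambridge Univ. Press, 1952.

[11] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[12] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.
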